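# An energy sum rule for electroweak right-handed neutrino portal dark matter

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study freeze-in through an ultraweakly coupled right-handed neutrino $N$ of the Type-I seesaw. Feng, Li, Ye and Zhang found numerically, at two benchmark points, that neglecting dark sector interactions misestimates the relic density by 30% and 95%. We extend these two points to analytic bounds that hold across the parameter space and assume no dark sector temperature.

The energy frozen in per unit entropy obeys a sum rule. It depends on the dark sector only through the running seesaw Yukawa coupling $\bar y$, to all orders in the dark couplings. With tree-level Standard Model rates, every dark sector satisfies $\Omega h^2\le1.35\times10^{23}\,\bar y^2$, so the observed abundance requires $\bar y\ge9.4\times10^{-13}$.

In the minimal model with $N\to\chi\phi$ open, the ratio of the full abundance to the independent-component estimate lies between $1-\epsilon$ and $8M/(3\pi m_\chi)$, up to the running of the coupling. The quantity $\epsilon$ is explicit and equals 2% at the published benchmark. For the masses of that benchmark, this fixes the seesaw coupling within a factor of 1.7 over five decades of the dark coupling. When the decay is closed, we obtain the independent-component abundance as a single integral. At the second benchmark it gives $\Omega h^2\simeq1$ instead of the published $0.004$.

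## 1 Introduction

Dark matter (DM) and neutrino masses both require physics beyond the Standard Model (SM). The singlet fermions of the Type-I seesaw [1] can address the two together, since they may couple to a dark sector as well as to the lepton and Higgs doublets.

Two right-handed neutrinos suffice to fit the oscillation data. The third may couple so weakly that it never thermalizes, and the dark sector is then populated by freeze-in [2–4]. Reactions among the dark particles can change the resulting abundance substantially [5–9]. For the neutrino portal, their effect has been computed from Boltzmann equations with a common dark temperature, numerically or in limiting regimes [10, 11].

Feng, Li, Ye and Zhang [11] compared such a calculation with the *independent-component treatment*, in which each species freezes in separately and late decays are added afterward. They reported an error of 30% at one point where $N$ can decay into dark particles, and of more than 95% at one point where it cannot. This leaves open how large the error can be, what its sign is, and whether the relic density still determines the seesaw coupling once the dark sector interacts.

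In this work we address these questions analytically. A spectral sum rule gives an upper limit on the relic density of an arbitrary dark sector. The same limit bounds the dark particle densities at all times, and this controls the nonlinear collision terms of the minimal model for arbitrary momentum distributions. All numbers that we compute are evaluations of the formulas given here.

Section 2 defines the model and the assumptions. Section 3 derives the sum rule. Section 4 states the bounds for the minimal model and applies them to the benchmarks of Ref. [11]. We conclude in Section 5 and give the remaining derivations in the appendices.

## 2 Type-I seesaw mechanism and the dark portal

### 2.1 Portal couplings

We work in the split seesaw of Ref. [11]. One Majorana neutrino $N$ of mass $M$ couples to the dark sector, and its coupling to the SM is

$$
\mathcal L\supset-\sum_\alpha y_\alpha\,\overline{L_\alpha}\widetilde HP_RN+{\rm h.c.},\qquad y^2\equiv\sum_\alpha|y_\alpha|^2,\qquad y\lesssim10^{-10}. \tag{1}
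$$

Its width into SM particles is $\Gamma_\nu=y^2M/8\pi$. At tree level the lightest neutrino mass obeys [12]

$$
m_{\rm lightest}\le\tilde m\equiv\frac{y^2v^2}{2M},\qquad v=246~{\rm GeV}. \tag{2}
$$

We count $N$ as part of the dark sector, which is arbitrary in Section 3. The *minimal model* of Section 4 contains a Dirac fermion $\chi$ and a complex scalar $\phi$, with $m_\chi<m_\phi$ and

$$
\mathcal L\supset y_x\overline N\chi\phi+{\rm h.c.} \tag{3}
$$

### 2.2 Freeze-in setup

We make four assumptions.

1. The dark sector is empty at a reheating temperature $T_R$ far above its masses. The Universe is then radiation dominated, with constant $g_*=106.75$.
2. The SM side is treated at tree level, with massless $L,H$ and Maxwell–Boltzmann statistics. Section 3.3 discusses the corrections.
3. We work at leading order in $y$, so injection is computed in the dark vacuum. Among portal reactions with a dark particle in the initial state we keep only decays, since these act over long times.
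4. Dark interactions conserve energy, and the dark pressure $P_h$ is non-negative, as it is for any gas of particles.

The entropy density $s=2\pi^2g_*T^3/45$ and the Hubble rate $\mathcal H$ satisfy

$$
s\mathcal H=\frac{a_*T^5}{M_{\rm Pl}},\qquad \frac{s}{\mathcal H}=cT,\qquad dt=-\frac{dT}{\mathcal HT}, \tag{4}
$$

with $M_{\rm Pl}=1.221\times10^{19}$ GeV, $a_*=803$ and $c=3.33\times10^{19}$ GeV. Today $\Omega h^2=2.744\times10^8\,{\rm GeV}^{-1}\,\rho_{\rm DM}/s$.

## 3 Determination of the injected energy with a sum rule

### 3.1 Injection rates

At order $y^2$ the SM probes only the two-point function of $N$. Its Källén–Lehmann representation [13] is

$$
y^2\!\int d^4x\,e^{ikx}\langle0|P_RN(x)\overline N(0)P_L|0\rangle=2\pi\,\theta(k^0)\,w(k^2)\,P_R\,\gamma\!\cdot\!k,\qquad w\ge0 . \tag{5}
$$

The weight $w$ contains the dark interactions to all orders and is unchanged by a rescaling of $N$. For a free field, $w=y^2\delta(\mu^2-M^2)$. In general, the canonical anticommutator makes $\int d\mu^2\,w$ equal to the square of the bare coupling whenever the integral converges.

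Consider $L(p)H(p')\to X$ with $k=p+p'$, summed over all dark states $X$. The spin trace gives $2p\cdot k=k^2$. Isospin and charge conjugation give a factor of 4. The number of events per unit volume and time is therefore

$$
\gamma=4\int d\Pi_p\,d\Pi_{p'}\,f_Lf_H\;2\pi k^2w(k^2),\qquad d\Pi_p=\frac{d^3p}{(2\pi)^32p^0}. \tag{6}
$$

The energy injection rate $j$ has an extra factor $k^0$ in the integrand. Since $f_Lf_H=e^{-k^0/T}$ and the massless two-body phase space is $1/8\pi$,

$$
\gamma=\frac{T}{8\pi^3}\int d\mu^2\,w\,\mu^3K_1(\mu/T),\qquad
j=\frac{T}{8\pi^3}\int d\mu^2\,w\,\mu^4K_2(\mu/T). \tag{7}
$$

### 3.2 The sum rule and the maximal relic density

Let $\kappa\equiv\int dt\,j/s$ be the total energy injected per unit entropy. We exchange the order of integration and set $z=\mu/T$:

$$
\kappa=\frac{M_{\rm Pl}}{8\pi^3a_*}\int d\mu^2\,w(\mu^2)\int_{\mu/T_R}^\infty dz\,z^3K_2(z).
$$

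All powers of $\mu$ have cancelled. The inner integral equals $8G(\mu/T_R)$, where $G(z)=z^3K_3(z)/8$ decreases from $G(0)=1$ to zero. This gives the **sum rule**

$$
\boxed{\ \kappa=\kappa_1\bar y^2,\qquad \kappa_1=\frac{M_{\rm Pl}}{\pi^3a_*}=4.90\times10^{14}~{\rm GeV},\qquad \bar y^2\equiv\int d\mu^2\,w\,G(\mu/T_R).\ } \tag{8}
$$

Thus $\bar y^2$ is the total spectral weight below the scale $T_R$. In other words, $\bar y$ is the seesaw coupling renormalized at $T_R$, and it never exceeds the bare coupling. Dark interactions may broaden $N$, mix it with other states, or dissolve it into a continuum. Moving weight around well below $T_R$ leaves $\kappa$ unchanged.

In the minimal model, $\bar y^2/y^2\simeq1+(y_x^2/8\pi^2)\ln(T_R/M)$ at leading logarithm (Appendix C). This is a 6% effect for $y_x=0.9$ and $T_R=10^5$ GeV.

The dark energy density obeys $\dot\rho_h+3\mathcal H(\rho_h+P_h)=j-j_{\rm back}$, where $j_{\rm back}\ge0$ is the energy returned to the SM. Internal collisions drop out of this equation. Since $\dot s=-3\mathcal Hs$,

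$$
\frac{\rho_h}{s}(t)=\int^t\frac{dt'}{s}\,\big(j-j_{\rm back}-3\mathcal HP_h\big)\le\kappa\qquad\text{at all times.} \tag{9}
$$

Dark matter is part of $\rho_h$. Every dark sector therefore satisfies

$$
\boxed{\ \Omega h^2\le\Omega_{\max}h^2=1.345\times10^{23}\,\bar y^2,\qquad\text{and}\quad\Omega h^2=0.12\ \Rightarrow\ \bar y\ge9.4\times10^{-13}.\ } \tag{10}
$$

**Optimality.** Integrating $\gamma$ in the same way, with $\int_0^\infty z^3K_1\,dz=3\pi/2$, gives

$$
\int dt\,\frac{\gamma}{s}=\frac{3\pi}{16}\,\kappa_1\int d\mu^2\,\frac{w}{\mu}. \tag{11}
$$

Without dark collisions, an event of invariant mass $\mu$ leaves at most a rest mass $\mu$. Collisionless freeze-in thus reaches at most $3\pi/16\simeq59\%$ of $\Omega_{\max}$, and the minimal model approaches this value as $M\to2m_\chi$ and $m_\phi\to m_\chi$.

The lower limit on $\bar y$ is therefore within a factor $\sqrt{16/3\pi}=1.30$ of a value that the minimal model realizes. Appendix D shows that idealized number-changing reactions approach $\Omega_{\max}$ itself, so assumptions 1–4 alone allow no smaller constant in Eq. (10).

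### 3.3 Corrections from the SM plasma

For any scale-invariant plasma, $j=T^5\int d\mu^2\,w\,J(\mu/T)$, where $J\ge0$ depends only on the SM. Eq. (9) then holds with

$$
\kappa=\frac{M_{\rm Pl}}{a_*}\int d\mu^2\,w\int_{\mu/T_R}^\infty\frac{dz}{z}\,J(z). \tag{12}
$$

**Quantum statistics.** Put $w=\delta(k^2-\mu^2)$ in Eq. (6) and integrate over $\ln\mu$. This removes the angular dependence and gives

$$
\int_0^\infty\frac{dz}{z}J=\frac{4\pi}{T^5}\int d\Pi_p\,d\Pi_{p'}\,(p^0+p'^0)f_Lf_H=\frac{5\zeta(3)}{48\pi}
$$

for Fermi and Bose distributions, in place of $1/\pi^3$. The sum rule survives with $\kappa_1$ multiplied by 1.236, and the limit becomes $\bar y\ge8.5\times10^{-13}$.

**Electroweak masses.** Ref. [11] uses vacuum masses for $W,Z,h$. For $\mu>m_h$ this multiplies the integrands in Eq. (7) by the usual ratio of decay widths,

$$
\tfrac14\big[2F(m_W^2/\mu^2)+F(m_Z^2/\mu^2)+(1-m_h^2/\mu^2)^2\big]\le1,\qquad F(r)=(1-r)^2(1+2r).
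$$

The factor is 0.94 at 360 GeV, and Eq. (10) remains valid. Spectral weight below $m_h$ needs a separate treatment, which we do not give.

**Thermal scattering.** Gauge and top quark interactions, which are omitted here and in Ref. [11], give $J(0)>0$. By Eq. (12) they add a relative correction $\pi^3J(0)\ln(T_R/M)$ to $\kappa$.

For $T\gg M$ and $T$ near a TeV, the production rate is $\gamma\simeq2\times10^{-3}y^2T^4$ [14]. A mean energy of about $2T$ then suggests $\pi^3J(0)\sim0.1$. This number is an estimate and not a bound. It would lower the limit on $\bar y$ by about a factor of two for $T_R/M=10^{12}$.

### 3.4 Sum rule versus earlier energy arguments

Energy arguments have been used before in this subject. Ref. [6] estimates the gain from instantaneous thermalization, and Ref. [7] describes the conversion of kinetic energy into rest mass. Refs. [7, 15] identify regimes in which the relic density is independent of the DM mass. Ref. [16] uses the injected energy to constrain dark radiation with little dependence on the hidden sector. Two-point functions of portal operators appear in conformal freeze-in [17] and in the analysis of effective operators [18].

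We build on these ideas. To our knowledge, the sum rule (8) for an arbitrary dark spectrum, the limit (10), and the bounds of the next section are new.

## 4 Benchmarks and bounds on the evolution of the dark particles

### 4.1 Boltzmann equations

We now take the minimal model with a narrow $N$ and the tree-level dark reactions of Ref. [11]. Write $w=y^2\delta(\mu^2-M^2)+w_c$, where $w_c\ge0$ is the $\chi\phi$ continuum away from the peak. Correspondingly $\gamma=\gamma_p+\gamma_c$.

Let $n=sY$ be the summed density of $\chi,\bar\chi,\phi,\bar\phi$, and let $n_N=sY_N$. Elastic scattering, $\chi$–$\phi$ conversion and $\phi\to\bar\chi\nu$ change neither total. Each $\phi$ eventually yields one DM particle, so $\rho_{\rm DM}/s=m_\chi Y(\infty)$.

We distinguish two mass orderings:

- **Case-O** (open decay): $M>m_\chi+m_\phi$.
- **Case-C** (closed decay): $m_\phi-m_\chi<M<m_\chi+m_\phi$.

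Integrating the phase space equations over momenta gives

$$
\begin{aligned}
s\dot Y&=2\gamma_c+2R_D-2R_F+2R_A-2R_C,\\
s\dot Y_N&=\gamma_p-R_\nu-R_D+R_F-2R_A+2R_C .
\end{aligned} \tag{13}
$$

The event rates are as follows, with conjugate channels included.

| Rate | Process |
|---|---|
| $R_D$, $R_F$ | $N\to\chi\phi$ and its inverse (absent in Case-C) |
| $R_A$, $R_C$ | $NN\to\chi\bar\chi,\ \phi\bar\phi$ and their inverses |
| $R_\nu$ | $N\to LH$ |

The decay rates are $R_D=\Gamma_xMn_N\langle1/E\rangle$ and $R_\nu=\Gamma_\nu Mn_N\langle1/E\rangle$, where

$$
\Gamma_x=\frac{y_x^2\,\beta(M)}{8\pi M}\big[(M+m_\chi)^2-m_\phi^2\big],\qquad
\beta^2(\mu)=\Big[1-\frac{(m_\phi+m_\chi)^2}{\mu^2}\Big]\Big[1-\frac{(m_\phi-m_\chi)^2}{\mu^2}\Big]. \tag{14}
$$

The usual way to close Eq. (13) is to assume a dark temperature. We use instead the following inequalities, which hold for arbitrary distributions (Appendix B):

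$$
2R_A\le\bar\sigma\,n_N^2,\qquad R_C\le\tfrac14\bar\sigma\,n^2,\qquad R_F\le\tfrac14\sigma_U\,n^2, \tag{15}
$$

$$
\bar\sigma=y_x^4\Big[\frac{\xi^2}{8\pi M^2}+\frac1{2\pi m_\chi^2}\Big],\qquad
\xi=\max\Big\{1,\frac{(M+m_\chi)^2}{m_\phi^2}\Big\},\qquad
\sigma_U=\frac{16\pi}{\beta^2(M)M^2}. \tag{16}
$$

The bound on $R_F$ uses the physical, finite-width cross section for forming $N$, whose peak is limited by unitarity.

We define

$$
B\equiv\frac{\Omega}{\Omega_{\rm ind}},\qquad \tau\equiv\tfrac14\bar\sigma c\kappa, \tag{17}
$$

where $\Omega_{\rm ind}$ is the independent-component abundance and $\tau$ bounds the optical depth for the reactions $R_A$ and $R_C$.

### 4.2 Case-O

In the independent-component treatment each frozen-in $N$ gives two DM particles. Eq. (11) then reproduces the standard yield [2],

$$
Y_{\rm ind}=\frac{3\pi}{8}\frac{\kappa_1y^2}{M}. \tag{18}
$$

Appendix A proves that every solution of Eq. (13) obeys

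$$
\boxed{\ 1-\epsilon\ \le\ B\ \le\ \min\Big\{\frac{8M}{3\pi m_\chi}\frac{\bar y^2}{y^2},\ \frac{1+\delta}{1-\tau}\Big\}.\ } \tag{19}
$$

The lower bound applies for $\epsilon<1/2$, and the second upper bound for $\tau<1$. Here $\delta=(M/y^2)\int d\mu^2\,w_c/\mu=O(y_x^2)$ is the continuum correction to Eq. (18), and

$$
\epsilon=\frac1{36\pi}+b+4q_1+\sigma_Uc\kappa\Big(\frac{3\pi b}{8}+\frac{q_1}{24}\Big),\qquad
b=\frac{\Gamma_\nu}{\Gamma_x},\qquad q_1=\frac{\bar\sigma\kappa\,s(T{=}M)}{\Gamma_xM}. \tag{20}
$$

The quantity $\epsilon$ can be small even when $\tau\gg1$. The reason is that dark collisions can lower the final DM number only if two short-lived $N$ particles meet.

Setting $\Omega h^2=0.12$ in the lower bound and using Eq. (2) gives

$$
m_{\rm lightest}\le\tilde m\le\frac{2.3\times10^{-13}~{\rm eV}}{1-\epsilon}\,\frac{100~{\rm GeV}}{m_\chi}. \tag{21}
$$

Coy, Gupta and Hambye [4] obtained relations of this kind for a lighter $N$, when the dark sector either does not thermalize or decouples while relativistic. Eq. (21) requires neither condition.

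### 4.3 Case-C

Here only the continuum contributes to the independent-component treatment. Eq. (11) gives

$$
\Omega_{\rm ind}h^2=1.345\times10^{23}\,y^2\,\frac{3\pi}{16}\,I,\qquad I=\frac{2m_\chi}{y^2}\int d\mu^2\,\frac{w_c}{\mu}, \tag{22}
$$

with $w_c$ given in Eq. (C1). Appendix A proves

$$
\frac1{1+\tau}\le B\le\min\{\mathcal R,\ 1+2\tau\mathcal R\},\qquad \mathcal R=1+\frac{m_\chi}{MI}. \tag{23}
$$

The independent-component treatment is thus guaranteed to be accurate when $\tau\mathcal R\ll1$.

### 4.4 Benchmark analysis

We use freeze-in Models $d$ and $e$ of Ref. [11] and set $\bar y=y$. Masses are in GeV.

| | Model $e$ (Case-O) | Model $d$ (Case-C) |
|---|---|---|
| $M,\ m_\chi,\ m_\phi$ | 360, 120, 200 | 360, 440, 450 |
| $y^2$ | $1.16\times10^{-24}$ | $1.10\times10^{-20}$ |
| $y_x$ | 0.90 | 0.29 |
| $\Omega h^2$, Ref. [11] | 0.12 | 0.12 |
| $\Omega_{\rm ind}h^2$, Ref. [11] | 0.08 | 0.004 |
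| $\Omega_{\rm ind}h^2$, this work | 0.061 | 0.99 |
| $\tau$ | $6.6\times10^4$ | $1.2\times10^6$ |

As a check of conventions, the width $\Gamma_{\phi\to\bar\chi\nu}=y_x^2(\tilde m/M)(m_\phi^2-m_\chi^2)^2/(8\pi m_\phi^3)$ gives lifetimes of 0.92 s and 0.09 s. Both agree with Ref. [11].

**Model $e$.** The inputs to Eq. (20) are $\kappa=5.69\times10^{-10}$ GeV, $\Gamma_x=7.6$ GeV, $\bar\sigma=1.39\times10^{-5}\,{\rm GeV}^{-2}$ and $\sigma_U=1.94\times10^{-3}\,{\rm GeV}^{-2}$. They give $q_1=6.3\times10^{-9}$ and $\epsilon=0.019$, so

$$
0.98\le B\le2.55,\qquad 0.060\le\Omega h^2\le0.156 . \tag{24}
$$

The published abundance lies in this interval, at 77% of the largest value that any dark sector could give. We have not traced the difference between 0.061 and 0.08, but either value puts $B$ inside the interval.

Since $q_1\propto y_x^2$ and $b\propto y_x^{-2}$, one has $\epsilon\le0.021$ throughout $10^{-7}\le y_x\le1$. Over this range the independent-component treatment can underestimate the abundance by at most 61%, and can overestimate it by at most about 2%. For $y_x\le0.03$ the second upper bound gives $B<1.1$.

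**Determination of the seesaw coupling.** Keep the masses of Model $e$, allow any $10^{-5}\le y_x\le1$, and write $u=(y/10^{-12})^2$. Eqs. (A5) and (A6) give, respectively,

$$
\frac{0.12}{\Omega h^2}\le\frac{2.30}{u}+0.021\,u,\qquad\frac{0.12}{\Omega h^2}\le\frac{15.4}{u}+5.8\times10^{-5}\,u .
$$

The first right-hand side is below one for $2.56\le u\le40$, and the second for $40\le u\le10^4$. Dark matter is overproduced in both ranges. Within the ultraweak regime $y\le10^{-10}$, the observed abundance therefore requires

$$
0.94\times10^{-12}\le y\le1.6\times10^{-12}. \tag{25}
$$

Ref. [11] found $y=1.08\times10^{-12}$ numerically at $y_x=0.9$.

**Model $d$.** Appendix C gives $I=1.14\times10^{-3}$, and hence $\Omega_{\rm ind}h^2=0.99$. We cannot reproduce the published value 0.004 from the published couplings.

If the full result $\Omega h^2=0.12$ of Ref. [11] is correct, the independent-component treatment overestimates the abundance here by a factor of about eight. This sign agrees with the depletion through $\chi\bar\chi,\phi\bar\phi\to NN$ described in that work. Because $\tau$ is large, Eq. (23) is too wide to test the value 0.12 itself.

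## 5 Conclusion

The energy that the seesaw coupling injects into a dark sector is fixed by a sum rule. With tree-level SM rates, no dark sector can reach the observed abundance by freeze-in for $\bar y<9.4\times10^{-13}$. At fixed $\bar y$, dark interactions can improve on the most efficient collisionless freeze-in by at most a factor $16/3\pi$.

For the minimal model with $N\to\chi\phi$ open, Eq. (19) extends the single 30% benchmark to a two-sided bound over masses and couplings. The relic density continues to fix the seesaw coupling within a narrow range, and to bound the lightest neutrino mass, when dark reactions are fast. For the closed channel we have given a sufficient condition for the independent-component treatment, and a revised value for the abundance behind the 95% figure.

Strongly interacting points in Case-C still require a numerical solution, and we have not treated freeze-out. A precise value of the lower limit on $\bar y$ needs the full thermal function $J(z)$ in Eq. (12). That is a purely SM calculation, and its result would apply to all dark sectors.

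## Appendix A: Derivation of the bounds

**Comparison lemma.** Let $S,\lambda\ge0$, and define $Y_0(t)=\int_{t_0}^tS\,dt'$ and $\theta(t)=\int_{t_0}^t\lambda Y_0\,dt'$. For a function $V\ge0$,

$$
\begin{aligned}
\dot V\ge S-\lambda V^2\quad&\Rightarrow\quad V\ge\frac{Y_0}{1+\theta},\\
\dot V\le S+\lambda V^2,\ \ V(t_0)=0\quad&\Rightarrow\quad V\le\frac{Y_0}{1-\theta}\quad\text{while }\theta<1 .
\end{aligned} \tag{A1}
$$

To prove this, note that $U_\pm=Y_0/(1\pm\theta)$ satisfy $\dot U_\pm=S/(1\pm\theta)\mp\lambda U_\pm^2$. In the first case $\Delta=V-U_+$ obeys $\dot\Delta\ge-\lambda(V+U_+)\Delta$. In the second case $\Delta=U_--V$ obeys $\dot\Delta\ge\lambda(V+U_-)\Delta$. In both cases $\Delta(t_0)\ge0$, so $\Delta$ stays non-negative.

**Optical depth.** Let $Y_*(t)=\int^t2\gamma\,dt'/s$. Using $\int_t^\infty s\,dt'=cT$ and Eq. (7),

$$
\int sY_*\,dt=2c\int\frac{\gamma T}{s}\,dt=\frac{c\kappa_1}{4}\int d\mu^2\,w\,\big[z^2K_2(z)\big]_{z=\mu/T_R}\le\frac{c\kappa}{2}. \tag{A2}
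$$

The last step uses $K_3=K_1+4K_2/z$, which implies $z^2K_2\le2G$.

**Case-O, upper bounds.** The first bound is Eq. (9) divided by $m_\chi Y_{\rm ind}$. For the second, take $V=Y+2Y_N$. Eqs. (13) and (15) give

$$
s\dot V=2\gamma-2R_\nu-2R_A+2R_C\le2\gamma+\tfrac12\bar\sigma s^2V^2 .
$$

Apply Eq. (A1) with $Y_0=Y_*$ and $\lambda=\bar\sigma s/2$. Then $\theta\le\tau$ by Eq. (A2), and $Y_*(\infty)=(1+\delta)Y_{\rm ind}$.

**Case-O, lower bound.** The Cauchy–Schwarz inequality $\langle E\rangle\langle1/E\rangle\ge1$ and Eq. (9) give

$$
2R_A\le\bar\sigma n_N^2\le\bar\sigma\rho_h\,n_N\langle1/E\rangle\le\frac{\bar\sigma\kappa s}{\Gamma_xM}R_D=\frac{q_1}{z^3}R_D,\qquad z=\frac MT. \tag{A3}
$$

Define

$$
q(z)=2b+\frac{q_1}{z^3},\qquad V=Y+(2-q)Y_N,
$$

and start at a time $z_0$ with $q_0\equiv q(z_0)\le1$. Since $R_\nu=bR_D$, Eq. (13) gives

$$
s\dot V=2\gamma_c+(2-q)\gamma_p+\big[q-b(2-q)\big]R_D-qR_F-2(1-q)(R_A-R_C)-\dot q\,n_N .
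$$

The terms containing $\gamma_c$, $R_C$ and $\dot q$ are non-negative. The terms containing $R_D$ and $R_A$ sum to at least $(q-2b)R_D-2R_A$, which is non-negative by Eq. (A3). Using $n\le sV$ in the bound on $R_F$, we obtain

$$
\dot V\ge(2-q_0)\frac{\gamma_p}{s}-\frac{q\,\sigma_Us}{4}V^2. \tag{A4}
$$

We apply Eq. (A1), with $s\,dt=cM\,dz/z^2$. At late times $Y_N\to0$, so $V\to Y$. The source integrates to

$$
Y_0(\infty)=\Big(1-\frac{q_0}2\Big)P(z_0)\,Y_{\rm ind},\qquad P(z_0)=\frac2{3\pi}\int_{z_0}^\infty z^3K_1\,dz .
$$

First choose $z_0=1/2$. From $zK_1\le1$ we have $P(1/2)\ge1-1/36\pi$ and $Y_0(z)\le Y_{\rm ind}\min\{1,2z^3/9\pi\}$. Since $MY_{\rm ind}\le3\pi\kappa/8$,

$$
\theta\le\frac{\sigma_UcMY_{\rm ind}}4\int_{1/2}^\infty\frac{dz}{z^2}\Big(2b+\frac{2q_1}{9\pi}\Big)\le\sigma_Uc\kappa\Big(\frac{3\pi b}8+\frac{q_1}{24}\Big)\equiv\theta_* .
$$

Therefore

$$
B\ge\frac{(1-b-4q_1)(1-1/36\pi)}{1+\theta_*}\ge1-\epsilon . \tag{A5}
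$$

The condition $\epsilon<1/2$ ensures $q_0<1$.

For general $z_0$ we use $\theta\le Y_0(\infty)\int\lambda\,dt$, which gives

$$
\frac1{Y(\infty)}\le\frac1{(1-q_0/2)P(z_0)Y_{\rm ind}}+\sigma_UcM\Big(\frac b{2z_0}+\frac{q_1}{16z_0^4}\Big). \tag{A6}
$$

Section 4.4 uses $z_0=5$. There $K_1\ge\sqrt{\pi/2z}\,e^{-z}$ gives $P(5)\ge0.148$.

**Case-C.** Eqs. (13) and (15) give $\dot Y\ge2\gamma_c/s-\bar\sigma sY^2/2$. Eqs. (A1) and (A2) then yield $B\ge1/(1+\tau)$.

Adding the two lines of Eq. (13) shows that

$$
Y+Y_N\le Y_{\rm tot}(t)\equiv\int^t(\gamma_p+2\gamma_c)\frac{dt'}{s}\le Y_*(t).
$$

By Eq. (11), $Y_{\rm tot}(\infty)=\mathcal RY_{\rm ind}$, where now $Y_{\rm ind}=\int2\gamma_c\,dt/s$. Hence $B\le\mathcal R$.

Finally, $\dot Y\le2\gamma_c/s+\bar\sigma sY_N^2$. Integrating this with Eq. (A2) gives

$$
Y(\infty)\le Y_{\rm ind}+\bar\sigma Y_{\rm tot}(\infty)\int sY_*\,dt\le(1+2\tau\mathcal R)Y_{\rm ind}.
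$$

## Appendix B: Bounds on the collision terms

In $NN\leftrightarrow\chi\bar\chi,\phi\bar\phi$, the two initial masses are equal, and so are the two final masses. The exchanged momentum $\ell$ therefore has zero energy in the center-of-mass frame, so $\hat t=\ell^2\le0$. In any frame $4E_1E_2\ge\hat s\ge4M^2$. The two-body phase space is at most $1/8\pi$, so with $v$ the Møller velocity,

$$
\sigma v\le\frac{\max\overline{|\mathcal M|^2}}{8\pi\hat s}.
$$

Each process has a direct and a crossed diagram. The spin sum of the full amplitude is at most four times the bound for one diagram.

**$NN\leftrightarrow\chi\bar\chi$.** One diagram gives

$$
\sum|\mathcal M_t|^2=4y_x^4\Big[\frac{(M+m_\chi)^2-\hat t}{m_\phi^2-\hat t}\Big]^2\le4y_x^4\xi^2 .
$$

After averaging over spins, $\sigma v\le y_x^4\xi^2/(8\pi M^2)$ in either direction.

**$NN\leftrightarrow\phi\bar\phi$.** One diagram is $y_x^2\,\bar v(\gamma\!\cdot\!\ell+m_\chi)u/(\hat t-m_\chi^2)$. For $\ell^0=0$ the matrix $\gamma\!\cdot\!\ell$ is anti-Hermitian, so $\gamma\!\cdot\!\ell+m_\chi$ has norm $(m_\chi^2-\hat t)^{1/2}$. With $u^\dagger u=v^\dagger v=\sqrt{\hat s}$, it follows that $\sum|\mathcal M_t|^2\le2y_x^4\hat s/m_\chi^2$.

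Thus $\sigma v\le y_x^4/(4\pi m_\chi^2)$ for $NN\to\phi\bar\phi$. For the inverse process, including the factor $1/2$ for identical final particles, $\sigma v\le y_x^4/(2\pi m_\chi^2)$.

**$\chi\phi\to N$.** This channel and its conjugate each have branching ratio $1/2$. The Breit–Wigner cross section therefore peaks at $2\pi/p_*^2$, with $p_*=\beta(M)M/2$. Since $v\le2$, we have $\sigma v\le\sigma_U$.

Eq. (15) follows because $n_\chi n_{\bar\chi}+n_\phi n_{\bar\phi}$ and $n_\chi n_\phi+n_{\bar\chi}n_{\bar\phi}$ are both at most $n^2/4$.

## Appendix C: Spectral weight of the minimal model

Let $a=(\mu^2+m_\chi^2-m_\phi^2)/2\mu^2$. The states $\chi\phi$ and $\bar\chi\bar\phi$ give the cut self-energy $2y_x^2(\beta/8\pi)(a\,\gamma\!\cdot\!k+m_\chi)$. We multiply on both sides by $(\gamma\!\cdot\!k+M)/(\mu^2-M^2)$ and keep the coefficient of $\gamma\!\cdot\!k$. Comparison with Eq. (5) gives

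$$
w_c=\frac{y^2y_x^2}{8\pi^2}\,\beta(\mu)\,\frac{a(\mu^2+M^2)+2Mm_\chi}{(\mu^2-M^2)^2},\qquad\mu>\mu_0\equiv m_\chi+m_\phi . \tag{C1}
$$

In Case-O this matches the Breit–Wigner wings for the width in Eq. (14). At large $\mu$ it tends to $y^2y_x^2/(16\pi^2\mu^2)$, which gives the running quoted in Section 3.2.

With $r=\mu_0/\mu$, the integral in Eq. (22) becomes

$$
I=\frac{y_x^2}{4\pi^2}\frac{2m_\chi}{\mu_0}\int_0^1dr\,\beta\,g(r),\qquad
g=\frac{a(1+M^2r^2/\mu_0^2)+2Mm_\chi r^2/\mu_0^2}{(1-M^2r^2/\mu_0^2)^2}.
$$

For Model $d$, $\beta=\sqrt{1-r^2}$ to within $10^{-4}$, and

$$
g=0.5+0.640\,r^2+0.195\,r^4+0.047\,r^6+0.010\,r^8+\dots
$$

The corresponding moments of $\sqrt{1-r^2}$ are $\frac\pi4\{1,\frac14,\frac18,\frac5{64},\frac7{128}\}$. The integral is therefore $0.541$, and $I=1.14\times10^{-3}$. The first term alone gives $\Omega_{\rm ind}h^2>0.7$.

## Appendix D: Approach to the maximal relic density

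Consider an idealized dark sector in which a narrow $N$ decays promptly into particles of a single mass $m$. Suppose that they form a Maxwell–Boltzmann gas at temperature $T_h$ with zero chemical potential for $z_0\le z\le z_f$, and that their number is frozen afterward.

By Eq. (9), $m/T_h\ge x_0$ on this interval, where $x_0$ is defined by $\rho_{\rm eq}(T_h=m/x_0)=\kappa\,s(T=M/z_0)$. Hence $P_h\le\rho_h/x_0$ and $\rho_h\le mn(1+3/x_0)$. The energy equation gives

$$
\frac{d(\rho_h/s)}{d\ln z}\ge\frac\kappa8z^4K_2(z)-\frac3{x_0}\frac{\rho_h}{s},
$$

and therefore

$$
\frac{\Omega}{\Omega_{\max}}\ge\Big(\frac{z_0}{z_f}\Big)^{3/x_0}\,\frac{G(z_0)-G(z_f)}{1+3/x_0}.
$$

At fixed $M/m$ and $z_0$ we have $\kappa s/m^4\propto\kappa/m$, so $x_0\to\infty$ as $\kappa/m\to0$. Taking then $z_0\to0$ and $z_f\to\infty$ sends the right-hand side to one. This limit assumes arbitrarily fast reactions, and we do not claim that a particular Lagrangian attains it.
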